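\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{\textbf{Massey Vanishing over Function Fields of Henselian Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be the function field of a curve over an excellent henselian discrete valuation ring, or the fraction field of a $2$-dimensional excellent henselian local domain, the residue field being algebraically closed. Finite extensions of $\C((t))(x)$ and of $\C((x,y))$ are examples. We prove the Massey vanishing conjecture of Min\'a\v{c} and T\^an for $F$, for products of every length $n$ and every prime $\ell$ other than the residue characteristic. More precisely, an $n$-fold product vanishes as soon as its consecutive subproducts of length $\min(n,5)$ are defined. Over a complete base we also show that the strong form of the conjecture, in which one only assumes that consecutive cup products are zero, holds for $F$ exactly when the dual graph of a regular model is a tree. The proof is a local-global argument in which the obstruction is computed explicitly.
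\end{abstract}

\ \ {\bf MSC classes:} \ 12G05, 55S30, 14H30

\section{Introduction}

Let $F$ be a field and $\ell$ a prime number. Write $\Gamma_F$ for the maximal pro-$\ell$ quotient of the absolute Galois group of $F$. To characters $\chi_1,\dotsc,\chi_n\in H^1(F,\Z/\ell)$ is attached a subset $\langle\chi_1,\dotsc,\chi_n\rangle$ of $H^2(F,\Z/\ell)$, their \emph{Massey product}. The product is said to be \emph{defined} if this set is nonempty, and to \emph{vanish} if it contains $0$.

Both conditions are embedding problems. Let $U$ be the group of upper unitriangular matrices $u=(u_{i,j})_{0\le i,j\le n}$ over $\F_\ell$, let $Z$ be its center, and consider the homomorphism
\[
\pi=(\pi_1,\dotsc,\pi_n)\,:\;U\longrightarrow A:=\F_\ell^{\,n}\,,\qquad \pi_j(u)=u_{j-1,j}\,.
\]
By a theorem of Dwyer \cite{Dw}, the product is defined if and only if $\chi=(\chi_1,\dotsc,\chi_n):\Gamma_F\to A$ lifts to a homomorphism $\Gamma_F\to U/Z$, and it vanishes if and only if $\chi$ lifts to $U$. For $n=2$, lifting to $U$ means that $\chi_1\cup\chi_2=0$. After work of Hopkins and Wickelgren \cite{HoW}, Min\'a\v{c} and T\^an proposed the following statement.

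\begin{conj}[\cite{MT1}, \cite{MT2}]\label{conj}
Let $n\ge3$. If $\langle\chi_1,\dotsc,\chi_n\rangle$ is defined, then it vanishes.
\end{conj}

Over an arbitrary field this has been proved for $n=3$, by Matzri, Efrat--Matzri \cite{EM} and Min\'a\v{c}--T\^an \cite{MT2}, and for $n=4$, $\ell=2$ by Merkurjev and Scavia \cite{MS1}. For number fields, Guillot, Min\'a\v{c} and Topaz \cite{GMT} treated $n=4$, $\ell=2$, and Harpaz and Wittenberg \cite{HW} proved the conjecture for all $n$ and $\ell$.

One says that $F$ has the \emph{strong vanishing property} at $\ell$ if $\langle\chi_1,\dotsc,\chi_n\rangle$ vanishes whenever $\chi_i\cup\chi_{i+1}=0$ for $1\le i<n$. This implies Conjecture~\ref{conj} for $F$ and $\ell$. It holds for fields of virtual cohomological dimension at most $1$ (P\'al--Szab\'o \cite{PS}) and for large classes of fields whose pro-$\ell$ Galois group is of elementary type (Quadrelli \cite{Qu}). It fails for $\mathbb{Q}$ at $\ell=2$ (see the appendix of \cite{GMT}), and for suitable fields at every prime \cite{MS2}.

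\newpara\label{fields}
We study the conjecture for two standard classes of $2$-dimensional fields (cf.\ \cite{CGP}). Let $R$ be an excellent henselian local domain whose residue field $k$ is algebraically closed. We assume that one of the following holds:

(the \emph{curve case}) $R$ is a discrete valuation ring and $F$ is a function field in one variable over the fraction field $K$ of $R$;

(the \emph{local case}) $R$ has dimension $2$ and $F$ is its fraction field.

A \emph{model} of $F$ is a regular integral scheme $\cX$, projective over $R$, with function field $F$, whose reduced closed fiber $X$ is a divisor with strict normal crossings. By \emph{components} and \emph{nodes} of $\cX$ we mean the irreducible components and the singular points of $X$. They are the vertices and the edges of the \emph{dual graph} $\Delta$ of $\cX$.

\medskip

Our results are the following.

\begin{thm}\label{main}
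Let $F$ be as in $(\ref{fields})$ and let $\ell\ne\mathrm{char}(k)$. Let $n\ge3$ and $\chi_1,\dotsc,\chi_n\in H^1(F,\Z/\ell)$. Put $m=\min(n,5)$. The following are equivalent:

$(\mathrm{i})$ $\langle\chi_1,\dotsc,\chi_n\rangle$ vanishes;

$(\mathrm{ii})$ $\langle\chi_1,\dotsc,\chi_n\rangle$ is defined;

$(\mathrm{iii})$ $\langle\chi_{i+1},\dotsc,\chi_{i+m}\rangle$ is defined for $0\le i\le n-m$.

In particular, Conjecture~$\ref{conj}$ holds for $F$ and $\ell$.
\end{thm}

\begin{thm}\label{strong}
Let $F$ be as in $(\ref{fields})$ with $R$ complete, let $\ell\neq\mathrm{char}(k)$, and let $\cX$ be a model of $F$. Then $F$ has the strong vanishing property at $\ell$ if and only if the dual graph of $\cX$ is a tree.

If the graph is not a tree, there are $\chi_1,\dotsc,\chi_4$ with $\chi_1\cup\chi_2=\chi_2\cup\chi_3=\chi_3\cup\chi_4=0$ whose Massey product is not defined.
\end{thm}

\begin{remark}\label{rem}
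(1) As far as we know, Conjecture~\ref{conj} was available for this class of fields only in the cases $n=3$ and $(n,\ell)=(4,2)$ quoted above. If $\ell=\mathrm{char}(F)$, then $\Gamma_F$ is free and the conjecture is trivial. So when $R$ contains a field, it now holds for $F$ at every prime.

(2) By Theorem~\ref{strong}, the fields $\C((x,y))$ and $\C((t))(x)$ have the strong vanishing property. The function field of a Tate curve over $\C((t))$ does not, although it has cohomological dimension $2$ and contains all roots of unity.

(3) Theorem~\ref{main} applies to curves over the maximal unramified extension of a $p$-adic field, for $\ell\neq p$. Thus a defined Massey product over the function field of a $p$-adic curve vanishes after a finite unramified extension of the constants. We do not prove that it vanishes over the field itself. Nor do we treat $\ell=\mathrm{char}(k)$ in mixed characteristic, or function fields of projective surfaces over $\C$.
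\end{remark}

Section~\ref{sec2} reduces the lifting problem to a problem about commuting pairs in $U$, one pair for each edge of the dual graph. These pairs are studied in Section~\ref{sec3}. Theorem~\ref{main} is proved in Section~\ref{sec4} and Theorem~\ref{strong} in Section~\ref{sec5}.

The reduction rests on the patching theorems of Harbater, Hartmann and Krashen (\cite{HH}, \cite{HHK1}, \cite{HHK2}). That loops of the dual graph obstruct local-global principles is known from \cite{HHK1} and, for tori, from \cite{CPS}. The equivalence relation of Section~\ref{sec3} plays the part that $R$-equivalence at the nodes plays for tori in \cite{CHHKPS}. Our obstruction involves only the first three diagonals of $U$, which has a counterpart in the analysis of the Brauer--Manin obstruction in \cite{HW}.

\section{Models and patching}\label{sec2}

From now on $F$ is as in (\ref{fields}), $\ell\ne\mathrm{char}(k)$ and $n\ge2$. Homomorphisms of profinite groups are continuous. We fix a compatible system of primitive $\ell$-power roots of unity in $R$.

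\subsection{Passage to a complete base}

In the local case we may replace $R$ by its normalization. The completion $\wh R$ is then a domain, and we let $\wh F$ be its fraction field. In the curve case the extension $\wh K/K$ is regular, and we let $\wh F$ be the fraction field of $F\otimes_K\wh K$. In both cases $\wh F$ is a field of the type (\ref{fields}) over $\wh R$.

\begin{lemma}\label{complete}
If $\chi:\Gamma_F\to A$ lifts to $U$ over $\wh F$, then it lifts to $U$ over $F$.
\end{lemma}
\begin{proof}
A lift exists if and only if there is a $U$-Galois algebra whose subalgebra of $\ker(\pi)$-invariants is isomorphic to the $A$-Galois algebra given by $\chi$. In terms of structure constants, this is a finite system of polynomial equations and inequations over $F$.

In the local case, clear denominators and apply Artin approximation for excellent henselian local rings \cite{Po}. In the curve case, a solution over $\wh F$ is defined over $(F\otimes_KB)[1/h]$ for a finitely generated $K$-algebra $B\subseteq\wh K$ and some $h\ne0$. By the same approximation theorem, the $K$-points of $\Spec B$ are Zariski dense. We specialize at a $K$-point where $h$ remains nonzero.
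\end{proof}

The conditions of Theorem~\ref{main} are preserved by field extensions. By the lemma we may therefore assume, for the rest of the paper, that $R$ is \emph{complete}.

\subsection{Local Galois groups}

\newpara\label{local}
Let $\rho$ be a homomorphism from $\Gamma_F$ to a finite $\ell$-group. A model $\cX$ is \emph{adapted} to $\rho$ if $\rho$ is unramified outside a strict normal crossings divisor containing $X$. Models exist by \cite{Li}. Any model can be made adapted to finitely many given homomorphisms by blowing up closed points, and it stays adapted under further such blow-ups.

For a component $D$, let $F_D$ be the completion of $F$ at $D$ and put $\Gamma_D=\Gamma_{F_D}$. The inertia subgroup of $\Gamma_D$ is central, and our roots of unity give it a generator $v_D$. The choice of a uniformizer and of its roots gives a decomposition
\begin{equation}\label{split}
\Gamma_D=\Z_\ell\,v_D\times\Gamma_{k(D)}\,.
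\end{equation}

For a closed point $P\in D$, let $F_P$ be the fraction field of $\wh{\mathcal O}_{\cX,P}$, and let $F_{D,P}$ be the completion of $F_P$ along $D$. It contains both $F_D$ and $F_P$. Choose regular parameters $t,t'$ at $P$ such that $t$ defines $D$ and $tt'$ vanishes on the normal crossings divisor under consideration. Put
\[
\Lambda_P=\mathrm{Gal}\bigl(F_P(t^{1/\ell^\infty},\,t'^{\,1/\ell^\infty})/F_P\bigr)\cong\Z_\ell^2\,.
\]
If $\cX$ is adapted to $\rho$, then the restriction of $\rho$ to $\Gamma_{F_P}$ factors through $\Lambda_P$, by Abhyankar's lemma \cite[XIII, \S5]{SGA1}. The residue field of $F_{D,P}$ is $k((t'))$, so the natural map $\Gamma_{F_{D,P}}\to\Lambda_P$ is an isomorphism. We thus get a homomorphism $\Lambda_P\to\Gamma_D$. Its image is generated by $v_D$ and a generator $\tau_P\in\Gamma_{k(D)}$ of an inertia group at $P$. If $P$ is a node on $D$ and $D'$, then $\Lambda_P=\Z_\ell v_D\oplus\Z_\ell v_{D'}$.

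\newpara\label{cochain}
Fix separable closures of all these fields and extend the inclusions to them. The two resulting maps $\Gamma_{F_{D,P}}\to\Gamma_F$ are conjugate: there is $\gamma_{D,P}\in\Gamma_F$ such that the map through $\Gamma_{F_P}$ is the conjugate by $\gamma_{D,P}$ of the map through $\Gamma_D$.

Orient the edges of $\Delta$. For a node $P$ going from $D$ to $D'$, put $\gamma_P=\gamma_{D',P}^{-1}\gamma_{D,P}$. If $\cX$ is adapted to $\rho$, and $\rho_{D,P}$ denotes the composite of $\rho$ with $\Lambda_P\to\Gamma_D\to\Gamma_F$, then
\begin{equation}\label{conjrel}
\rho_{D',P}=\rho(\gamma_P)\,\rho_{D,P}\,\rho(\gamma_P)^{-1}\,.
\end{equation}

Suppose $\cX$ is adapted to $\chi:\Gamma_F\to A$. As $A$ is abelian, $\chi_{D,P}=\chi_{D',P}$, and we denote this homomorphism by $\chi_P:\Lambda_P\to A$. We also put
\[
c(P)=(c_1(P),\dotsc,c_n(P)):=\chi(\gamma_P)\in A\,.
\]
This is a $1$-cochain on $\Delta$. Two cochains are \emph{cohomologous} if their difference has the form $P\mapsto h(D)-h(D')$ for a function $h$ on the vertices.

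\begin{lemma}\label{vertex}
Let $D$ be a component and $\chi:\Gamma_D\to A$ a homomorphism. Let $u\in U$ satisfy $\pi(u)=\chi(v_D)$, and assume that the centralizer $C$ of $u$ in $U$ satisfies $\pi(C)\supseteq\chi(\Gamma_D)$. For $P$ in a finite set $S$ of closed points of $D$, let $\sigma_P:\Lambda_P\to U$ be a lift of $\chi|_{\Lambda_P}$ with $\sigma_P(v_D)=u$.

Then $\chi$ has a lift $\Gamma_D\to U$ that restricts to $\sigma_P$ for every $P\in S$.
\end{lemma}
\begin{proof}
By \eqref{split} it is enough to lift $\chi|_{\Gamma_{k(D)}}$ along $C\to\pi(C)$, with prescribed values at the elements $\tau_P$ for $P\in S$. The surjection $C\to\pi(C)$ is a composite of central extensions by $\Z/\ell$, and we lift through them one at a time. At each step a lift exists, because $H^2(k(D),\Z/\ell)=0$ by Tsen's theorem. Its values at the $\tau_P$ can be corrected by a character of $\Gamma_{k(D)}$, because $k(D)$ contains functions with arbitrarily prescribed orders at the points of $S$.
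\end{proof}

\subsection{Gluing local lifts}

Let $\cP$ be a finite set of closed points of $X$ that contains the nodes and meets every component. For a component $D$ put $D^\circ=D\setminus\cP$. Let $\wh R_{D^\circ}$ be the completion along $D$ of the ring of elements of $F$ regular at all points of $D^\circ$, and let $F_{D^\circ}\subseteq F_D$ be its fraction field.

\begin{thm}[Harbater--Hartmann--Krashen]\label{patch}
Let $G$ be a finite group and let $\cP$ be sufficiently large. Base change is an equivalence from the category of $G$-torsors over $F$ to the category of families of $G$-torsors over the fields $F_{D^\circ}$ and $F_P$ $(P\in\cP)$, equipped with isomorphisms between their extensions to the fields $F_{D,P}$ $(P\in\cP\cap D)$.
\end{thm}

For the curve case see \cite[\S7]{HH} and \cite[\S\S2--3]{HHK1}. In the local case, $F$ is finite and separable over the fraction field of $T[[x]]$ for some complete discrete valuation ring $T$, by the Cohen--Gabber structure theorem. The statement is then the patching theorem for the exceptional fiber of a blow-up \cite[\S3]{HHK2}.

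\begin{prop}\label{glue}
Let $\cX$ be adapted to $\chi:\Gamma_F\to A$. Suppose given an element $u(D)\in U$ for each component $D$, a lift $\sigma_{D,P}:\Lambda_P\to U$ of $\chi_P$ for each node $P$ on $D$, and an element $g_P\in U$ for each node $P$, such that:

$(\mathrm{a})$ $\pi(u(D))=\chi(v_D)$, and the image under $\pi$ of the centralizer of $u(D)$ contains $\chi(\Gamma_D)$;

$(\mathrm{b})$ $\sigma_{D,P}(v_D)=u(D)$;

$(\mathrm{c})$ $\sigma_{D',P}=g_P\,\sigma_{D,P}\,g_P^{-1}$ if $P$ goes from $D$ to $D'$;

$(\mathrm{d})$ the cochain $P\mapsto\pi(g_P)$ is cohomologous to $c$.

Then $\chi$ lifts to $U$.
\end{prop}
\begin{proof}
Conjugate the data at each $D$ by a suitable element of $U$, and change the $g_P$ accordingly. This preserves (a)--(c), and by (d) we can arrange that $\pi(g_P)=c(P)$. Lemma~\ref{vertex} gives lifts $\sigma_D:\Gamma_D\to U$ of $\chi|_{\Gamma_D}$ that restrict to the $\sigma_{D,P}$.

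Take $\cP$ so large that, for each $D$, the following hold: the uniformizer $t_D\in F$ used in \eqref{split} is an equation of $D$ at every point of $D^\circ$; no other component of the ramification divisor of $\chi$ meets $D^\circ$; and $\sigma_D|_{\Gamma_{k(D)}}$ is unramified on $D^\circ$. By Abhyankar's lemma and the lifting of \'etale covers, the pro-$\ell$ fundamental group of $\Spec\wh R_{D^\circ}[1/t_D]$ is the quotient $\Z_\ell\times\pi_1^{(\ell)}(D^\circ)$ of $\Gamma_D$. Both $\sigma_D$ and the restriction of $\chi$ to $F_{D^\circ}$ factor through it. Hence $\sigma_D$ comes from a lift of $\chi$ over $F_{D^\circ}$.

For every $P\in\cP\cap D$, let $\sigma_{D,P}$ denote the restriction of $\sigma_D$ to $\Lambda_P$, and choose $g_{D,P}\in U$ above $\chi(\gamma_{D,P})$. At a node going from $D$ to $D'$ we take $g_{D',P}=g_{D,P}\,g_P^{-1}$, which is allowed since $\pi(g_P)=\chi(\gamma_P)$. By (c), the homomorphism $g_{D,P}\,\sigma_{D,P}\,g_{D,P}^{-1}$ depends only on $P$. Its inflation to $\Gamma_{F_P}$ is a lift of $\chi$ over $F_P$.

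These lifts and the elements $g_{D,P}$ form a family of $U$-torsors as in Theorem~\ref{patch}, and the induced family of $A$-torsors is the one attached to $\chi$. Applying the theorem to $U$ and to $A$, we obtain a $U$-torsor over $F$ that induces the $A$-torsor of $\chi$.
\end{proof}

\section{Commuting pairs of unitriangular matrices}\label{sec3}

\newpara\label{equiv}
In this section $\Lambda$ is a free $\Z_\ell$-module of rank $2$, and $\lambda=(\lambda_1,\dotsc,\lambda_n):\Lambda\to A$ is a homomorphism. We put $\lambda_i=0$ and $\pi_i=0$ for $i\notin\{1,\dotsc,n\}$. Exterior products are taken in the $\F_\ell$-plane $\Hom(\Lambda,\F_\ell)$. We assume
\begin{equation}\label{adj}
\lambda_i\wedge\lambda_{i+1}=0\quad\text{for all }i\,.
\end{equation}

An element $v\in\Lambda$ is \emph{primitive} if $v\notin\ell\Lambda$. Two lifts $\sigma,\sigma':\Lambda\to U$ of $\lambda$ are \emph{adjacent} if $\sigma(v)=\sigma'(v)$ for some primitive $v$. We write $\sigma\sim\sigma'$ if they are joined by a finite sequence of lifts in which consecutive terms are adjacent. The group $U$ acts on the lifts by conjugation, and this action preserves $\sim$.

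For $a\in A$, let $s(a)\in U$ be the matrix with $\pi(s(a))=a$ whose entries on all higher diagonals are zero. A direct computation shows that
\begin{equation}\label{comm}
s(a)s(b)=s(b)s(a)\iff a_ib_{i+1}=a_{i+1}b_i\ \text{ for }1\le i<n\,.
\end{equation}
By \eqref{adj}, for any basis $v,v'$ of $\Lambda$ there is thus a lift of $\lambda$ with $v\mapsto s(\lambda(v))$ and $v'\mapsto s(\lambda(v'))$. We call it the \emph{standard lift} for that basis.

We say that an index $j$ is \emph{rigid} for $\lambda$ if
\[
\lambda_j=0\,,\qquad \lambda_{j-1}\wedge\lambda_{j+1}\neq0\,,\qquad(\lambda_{j-2},\lambda_{j+2})\ne(0,0)\,.
\]
Rigid indices exist only if $n\ge4$.

\subsection{Non-rigid indices}

\begin{lemma}\label{cyclic}
If $\lambda_1,\dotsc,\lambda_n$ span a space of dimension at most $1$, then any two lifts of $\lambda$ are equivalent.
\end{lemma}
\begin{proof}
Choose a basis $v,w$ of $\Lambda$ with $\lambda(w)=0$. A lift $\sigma$ is adjacent to the lift given by $v\mapsto\sigma(v)$, $w\mapsto1$. Any two lifts that kill $w$ are adjacent.
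\end{proof}

\begin{lemma}\label{three}
Let $n=3$, $\lambda_2=0$ and $\lambda_1\wedge\lambda_3\ne0$. Then any two lifts of $\lambda$ are equivalent.
\end{lemma}
\begin{proof}
Let $\sigma$ be a lift. As $\lambda_2=0$, the entries $\alpha=\sigma_{0,2}$ and $\beta=\sigma_{1,3}$ are homomorphisms $\Lambda\to\F_\ell$. The images of two basis vectors commute if and only if $\lambda_1\wedge\beta+\alpha\wedge\lambda_3=0$. Hence
\[
\alpha=\varphi\lambda_1+a\lambda_3\,,\qquad\beta=b\lambda_1-\varphi\lambda_3
\]
for a unique triple $(\varphi,a,b)\in\F_\ell^{\,3}$, and every triple occurs.

Suppose that the pairs $(\alpha,\beta)$ of two lifts $\sigma,\sigma'$ agree at a primitive $v$. Then $\sigma'(v)=\varepsilon(v)\sigma(v)$ for some homomorphism $\varepsilon:\Lambda\to Z\cong\Z/\ell$. The lift $\varepsilon\sigma$ is adjacent to $\sigma'$. It is also adjacent to $\sigma$, because $\varepsilon$ kills a primitive element. So $\sigma\sim\sigma'$.

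Choose $v$ with $(\lambda_1(v),\lambda_3(v))$ equal to $(1,0)$, $(0,1)$ or $(1,1)$. Then $(\alpha(v),\beta(v))$ is respectively
\[
(\varphi,\,b)\,,\qquad(a,\,-\varphi)\,,\qquad(\varphi+a,\,b-\varphi)\,.
\]
The first two choices allow us to change $a$ and $b$ at will. With the third we get
$(\varphi,a,b)\sim(\varphi,0,0)\sim(0,\varphi,-\varphi)\sim(0,0,0)$.
\end{proof}

\begin{prop}\label{flex}
Let $\sigma$ be a standard lift of $\lambda$. Let $e=(e_1,\dotsc,e_n)\in A$ be such that $e_j=0$ for every rigid index $j$. Then there is $g\in U$ with $\pi(g)=e$ and $g^{-1}\sigma g\sim\sigma$.
\end{prop}
\begin{proof}
The elements $g$ with $g^{-1}\sigma g\sim\sigma$ form a subgroup of $U$. It suffices to show that, for $j$ not rigid, this subgroup contains the elementary matrix $g=1+E_{j-1,j}$.

Cut $\{0,\dotsc,n\}$ between $i-1$ and $i$ whenever $\lambda_i=0$. The lift $\sigma$ is block diagonal for the resulting intervals. Let $I$ be the union of the one or two intervals that contain $j-1$ and $j$. Then $\sigma$ and $g^{-1}\sigma g$ both have $I$ as a diagonal block, and they differ only in that block. Leaving the other blocks fixed, we see that it is enough to prove that all lifts of the tuple $(\lambda_i)_{i-1,\,i\in I}$ are equivalent.

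If this tuple spans a space of dimension at most $1$, Lemma~\ref{cyclic} applies. Suppose that it does not. By \eqref{adj}, the $\lambda_i$ inside one interval are proportional. So $I$ consists of two intervals, $\lambda_j=0$, and $\lambda_{j-1}\wedge\lambda_{j+1}\ne0$. Since $j$ is not rigid, $\lambda_{j-2}=\lambda_{j+2}=0$. Thus $I=\{j-2,\dotsc,j+1\}$, and Lemma~\ref{three} applies.
\end{proof}

\subsection{Rigid indices}

At a rigid index, a lift has an invariant that can be read from its value at any one primitive element.

\newpara\label{f}
Let $\overline U$ be the quotient of $U$ in which only the entries $u_{i,i'}$ with $i'-i\le3$ are retained. Let $u\in\overline U$ satisfy $\pi_j(u)=0$ and $(\pi_{j-1}(u),\pi_{j+1}(u))\ne(0,0)$. We define
\[
f_j(u)=\begin{cases}
\ \ u_{j-2,j}\,/\,\pi_{j-1}(u)&\text{if }\pi_{j+1}(u)=0\ \text{ or }\ \pi_{j-2}(u)\pi_{j-1}(u)\ne0\,,\\[2pt]
-u_{j-1,j+1}\,/\,\pi_{j+1}(u)&\text{otherwise.}
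\end{cases}
\]
The denominator is nonzero in each case, and the case depends only on $\pi(u)$. For $g\in\overline U$ one has
\[
(gug^{-1})_{i-1,i+1}=u_{i-1,i+1}+\pi_i(g)\pi_{i+1}(u)-\pi_i(u)\pi_{i+1}(g)\,.
\]
Taking $i=j-1$ and $i=j$, we find in both cases that
\begin{equation}\label{shift}
f_j(gug^{-1})=f_j(u)-\pi_j(g)\,.
\end{equation}

\begin{prop}\label{rigid}
Let $j$ be rigid for $\lambda$, and let $\sigma:\Lambda\to\overline U$ be any lift of $\lambda$. Then $f_j(\sigma(v))$ is defined for every primitive $v\in\Lambda$, and it does not depend on $v$.
\end{prop}
\begin{proof}
The characters $\lambda_{j-1},\lambda_{j+1}$ form a basis of $\Hom(\Lambda,\F_\ell)$. This gives the first assertion.

As $\lambda_j=0$, the entries $\alpha=\sigma_{j-2,j}$ and $\beta=\sigma_{j-1,j+1}$ are homomorphisms. Compare the entries of $\sigma(v)\sigma(w)$ and $\sigma(w)\sigma(v)$ at the places $(j-2,j+1)$, $(j-3,j)$ and $(j-1,j+2)$. We get
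\[
\lambda_{j-1}\wedge\beta+\alpha\wedge\lambda_{j+1}=0\,,\qquad\lambda_{j-2}\wedge\alpha=0\,,\qquad\beta\wedge\lambda_{j+2}=0\,.
\]
(If a place lies outside the matrix, the corresponding relation is trivially true.) By the first relation we may write
\[
\alpha=\varphi\lambda_{j-1}+a\lambda_{j+1}\,,\qquad\beta=b\lambda_{j-1}-\varphi\lambda_{j+1}\,.
\]
By \eqref{adj}, $\lambda_{j-2}$ is a multiple of $\lambda_{j-1}$ and $\lambda_{j+2}$ is a multiple of $\lambda_{j+1}$. So the other two relations say that $a=0$ if $\lambda_{j-2}\neq0$, and that $b=0$ if $\lambda_{j+2}\ne0$.

We claim that $f_j(\sigma(v))=\varphi$. In the first case of the definition of $f_j$, either $\lambda_{j+1}(v)=0$ or $a=0$, so $\alpha(v)=\varphi\lambda_{j-1}(v)$. In the second case $\lambda_{j-2}(v)\lambda_{j-1}(v)=0$, and we must show that $b\lambda_{j-1}(v)=0$. Suppose $\lambda_{j-1}(v)\ne0$. Then the multiple $\lambda_{j-2}$ of $\lambda_{j-1}$ vanishes at $v$, so it is zero. Rigidity gives $\lambda_{j+2}\ne0$, whence $b=0$.
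\end{proof}

\section{Vanishing of Massey products}\label{sec4}

\newpara\label{condC}
Let $\cX$ be adapted to $\chi:\Gamma_F\to A$. We consider the condition
\begin{equation}\label{C}
\chi_i(v_D)\,\chi_{i+1}(\tau)=\chi_{i+1}(v_D)\,\chi_i(\tau)\quad\text{for all }D,\ \tau\in\Gamma_D\text{ and }1\le i<n\,.
\end{equation}
It holds if all $\chi_i\cup\chi_{i+1}$ are zero: the pair $(\chi_i,\chi_{i+1})$ then lifts to the Heisenberg group, and $v_D$ commutes with $\tau$.

Assume \eqref{C}. Then every $\chi_P$ satisfies \eqref{adj}. We call a node $P$ \emph{$j$-rigid} if $j$ is rigid for $\chi_P$. We say that $\chi$ is \emph{unobstructed on $\cX$} if, for each $j$, there is an $\F_\ell$-valued function $h_j$ on the set of components such that
\[
c_j(P)=h_j(D)-h_j(D')\quad\text{for every $j$-rigid node $P$ going from $D$ to $D'$}.
\]

\subsection{A necessary condition}

\begin{prop}\label{nec}
Assume condition $(\mathrm{iii})$ of Theorem~$\ref{main}$. For each of the subproducts in $(\mathrm{iii})$, choose a lift modulo the center. If $\cX$ is adapted to $\chi$ and to these lifts, then \eqref{C} holds and $\chi$ is unobstructed on $\cX$.
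\end{prop}
\begin{proof}
Since $m\ge3$, all consecutive cup products are zero, so \eqref{C} holds. If $n=3$ there are no rigid nodes. So let $n\ge4$, and fix $j$.

The indices in $\{j-2,\dotsc,j+2\}\cap\{1,\dotsc,n\}$ all occur in one of the subproducts of length $m$. Passing to this subproduct changes neither $c_j$ nor the set of $j$-rigid nodes. We may therefore assume that $n=m\geq4$ and that $\chi$ lifts to $U/Z$. As $\overline U$ is a quotient of $U/Z$, we get a lift $\rho:\Gamma_F\to\overline U$ to which $\cX$ is adapted.

If $D$ contains a $j$-rigid node, put $h_j(D)=f_j(\rho(v_D))$. Otherwise put $h_j(D)=0$. Let $P$ be a $j$-rigid node going from $D$ to $D'$. Using first \eqref{conjrel} and \eqref{shift}, and then Proposition~\ref{rigid}, we obtain
\[
\begin{split}
h_j(D')=f_j\bigl(\rho_{D',P}(v_{D'})\bigr)&=f_j\bigl(\rho_{D,P}(v_{D'})\bigr)-c_j(P)\\
&=f_j\bigl(\rho_{D,P}(v_{D})\bigr)-c_j(P)=h_j(D)-c_j(P)\,.\qedhere
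\end{split}
\]
\end{proof}

\subsection{Construction of a lift}

\newpara\label{fine}
Let $\cX$ be adapted to $\chi$, and let $P$ be a node going from $D$ to $D'$, with local equations $t,t'$. Blow up $P$, then some of the new nodes, and so on. The edge $P$ is replaced by a chain of components
\[
D=E_0,\ E_1,\ \dotsc,\ E_r,\ E_{r+1}=D'
\]
with nodes $Q_i=E_i\cap E_{i+1}$, which we orient from $E_i$ to $E_{i+1}$.

These blow-ups are toric. The components $E_1,\dotsc,E_r$ correspond to monomial valuations $t\mapsto a$, $t'\mapsto b$, where $a,b$ are coprime positive integers, and they are ordered by the slope $b/a$. Any finite set of such pairs $(a,b)$ can be made to occur. At $Q_i$ there are local equations that are monomials in $t,t'$ and generate the same group as $t,t'$. Hence $\Lambda_{Q_i}=\Lambda_P$ and $\chi_{Q_i}=\chi_P$, and under this identification $v_{E_i}=av_D+bv_{D'}$. For $1\le i\le r$ the field $F_{E_i}$ contains $F_P$, so that
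\begin{equation}\label{small}
\chi(\Gamma_{E_i})\subseteq\chi_P(\Lambda_P)\,.
\end{equation}

Let $q$ be the exponent of $U$. By a \emph{line} we mean a subgroup of $\Lambda_P/q\Lambda_P$ generated by a primitive element. Every line is generated by vectors $av_D+bv_{D'}$ as above with slope in any given open interval of positive reals. Indeed, take an integral representative of a generator with such a slope, and divide it by the greatest common divisor of its coordinates, which is prime to $\ell$.

We can therefore choose the chain so that every sequence of $|U|^2$ lines is a subsequence of the sequence of lines generated by $v_{E_1},\dotsc,v_{E_r}$. A model obtained from $\cX$ by doing this at every node will be called a \emph{fine subdivision} of $\cX$.

\begin{prop}\label{suff}
Let $\cX$ be adapted to $\chi$ and satisfy \eqref{C}. If $\chi$ is unobstructed on a fine subdivision $\cX'$ of $\cX$, then $\chi$ lifts to $U$.
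\end{prop}
\begin{proof}
Note that \eqref{C} also holds on $\cX'$, by \eqref{adj} and \eqref{small}. Let $c$ be the cochain of $\chi$ on $\cX'$, and let $h=(h_1,\dotsc,h_n)$ be given by the hypothesis. We construct on $\cX'$ the data of Proposition~\ref{glue}.

For a component $D$ of $\cX$, put $u(D)=s(\chi(v_D))$. By \eqref{C} and \eqref{comm}, this matrix commutes with $s(\chi(\tau))$ for all $\tau\in\Gamma_D$. So (a) holds at $D$.

Let $P$ be a node of $\cX$ going from $D$ to $D'$, with its chain as in (\ref{fine}). Put
\[
e(P)=\sum_{i=0}^rc(Q_i)-h(D)+h(D')\ \in A\,.
\]
If $j$ is rigid for $\chi_P$, then every $Q_i$ is $j$-rigid. The sum of the $c_j(Q_i)$ then telescopes, and $e_j(P)=0$. Let $\sigma$ be the standard lift of $\chi_P$ for the basis $v_D,v_{D'}$. By Proposition~\ref{flex} there is $g\in U$ with $\pi(g)=e(P)$ and $g^{-1}\sigma g\sim\sigma$.

There are at most $|U|^2$ lifts of $\chi_P$, so $\sigma$ is joined to $g^{-1}\sigma g$ by fewer than $|U|^2$ adjacencies. Each lift factors through $\Lambda_P/q\Lambda_P$, and two adjacent lifts agree on a line. Since $\cX'$ is fine, these lines occur in the correct order along the chain. Repeating terms where necessary, we get lifts $\sigma_0,\dotsc,\sigma_r$ of $\chi_P$ with
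\[
\sigma_0=\sigma\,,\qquad\sigma_r=g^{-1}\sigma g\,,\qquad\sigma_{i-1}(v_{E_i})=\sigma_i(v_{E_i})\quad(1\le i\le r)\,.
\]

For $1\le i\le r$ put $u(E_i)=\sigma_i(v_{E_i})$. Its centralizer contains the image of $\sigma_i$, so (a) holds at $E_i$ by \eqref{small}. At the nodes of the chain, put
\[
\begin{array}{llll}
\sigma_{E_i,Q_i}=\sigma_i\,,&\sigma_{E_{i+1},Q_i}=\sigma_i\,,&g_{Q_i}=1&\quad(0\le i<r)\,,\\[2pt]
\sigma_{E_r,Q_r}=\sigma_r\,,&\sigma_{D',Q_r}=\sigma\,,&g_{Q_r}=g\,.&
\end{array}
\]
Conditions (b) and (c) hold by construction.

Finally, along each chain the sum of the values of the cochain $Q\mapsto c(Q)-\pi(g_Q)$ is $h(D)-h(D')$. Hence the restriction of $h$ to the components of $\cX$ extends to a function on the components of $\cX'$ whose coboundary is this cochain. This proves (d), and Proposition~\ref{glue} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
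The implications $(\mathrm i)\Rightarrow(\mathrm{ii})\Rightarrow(\mathrm{iii})$ follow from Dwyer's theorem, by passing to a quotient and to diagonal blocks.

Assume (iii). By Lemma~\ref{complete} we may take $R$ complete. Choose lifts modulo the center for the subproducts, a model $\cX$ adapted to them and to $\chi$, and a fine subdivision $\cX'$ of $\cX$. Proposition~\ref{nec} applies to both models. So \eqref{C} holds on $\cX$, and $\chi$ is unobstructed on $\cX'$. By Proposition~\ref{suff}, $\chi$ lifts to $U$.
\end{proof}

\section{The strong vanishing property}\label{sec5}

In this section we prove Theorem~\ref{strong}. Blowing up a closed point of $X$ either subdivides an edge of the dual graph or attaches a new terminal edge. It does not change the homotopy type of the graph.

\subsection{Case of a tree}

Suppose that the dual graph of $\cX$ is a tree, and that $\chi_i\cup\chi_{i+1}=0$ for all $i$. After blowing up, we may assume that $\cX$ is adapted to $\chi$. Then \eqref{C} holds. The dual graph of a fine subdivision is again a tree, so every cochain on it is a coboundary. Thus $\chi$ is unobstructed, and it lifts to $U$ by Proposition~\ref{suff}.

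\subsection{Case of a graph with a cycle}

\newpara\label{example}
Suppose that $\Delta$ contains a cycle, with distinct vertices $D_1,\dotsc,D_r$ and distinct edges $P_1,\dotsc,P_r$, where $r\ge2$. Assign to each $D_i$ a vector
\[
(a_i,b_i)\in\{(1,0),\,(0,1),\,(1,1)\}
\]
so that neighbors on the cycle receive different vectors. The semilocal ring of $\cX$ at $P_1,\dotsc,P_r$ is regular, hence factorial. Let $t_i$ be an equation of $D_i$ in this ring. Let $\alpha,\beta\in H^1(F,\Z/\ell)$ be the Kummer characters of $\prod t_i^{a_i}$ and $\prod t_i^{b_i}$. Over each $F_{P_i}$ they factor through $\Lambda_{P_i}$, and there they are linearly independent.

Now apply Theorem~\ref{patch} to trivial $\Z/\ell$-torsors. Glue them by translation by $1$ over one of the two fields $F_{D,P_1}$, and by the identity everywhere else. We obtain a torsor $T$ over $F$, with character $\theta$. It is trivial over every $F_{D^\circ}$ and over $F_P$ for every closed point $P$; note that $F_{D^\circ}\subseteq F_P$ when $P\in D^\circ$. We consider
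\[
\chi=(\alpha,\ \alpha,\ \theta,\ \beta)\,.
\]

\begin{prop}\label{notdef}
We have $\alpha\cup\alpha=\alpha\cup\theta=\theta\cup\beta=0$, but $\langle\alpha,\alpha,\theta,\beta\rangle$ is not defined.
\end{prop}
\begin{proof}
Since $-1$ is an $\ell$-th power in $F$, we have $\alpha\cup\alpha=0$. Let $E$ be a component of a model obtained from $\cX$ by blowing up closed points. The field $F_E$ contains some $F_{D^\circ}$ or some $F_P$, so $\theta$ vanishes on $\Gamma_E$. Thus the pairs $(\alpha,\theta)$ and $(\theta,\beta)$ satisfy \eqref{C} on an adapted model. For $n=2$ there are no rigid nodes, so Proposition~\ref{suff} gives $\alpha\cup\theta=\theta\cup\beta=0$.

Suppose that $\chi$ has a lift to $U/Z$. Blow up closed points of $\cX$ to get a model $\cX'$ adapted to this lift. The given cycle determines a cycle in the dual graph of $\cX'$, in which each $P_i$ is replaced by a chain as in (\ref{fine}). At each node $Q$ of this cycle, $\chi_Q=(\alpha,\alpha,0,\beta)$ with $\alpha\wedge\beta\neq0$. So all these nodes are $3$-rigid. By Proposition~\ref{nec}, the oriented sum of $c_3$ around the cycle is $0$.

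We now compute this sum directly. The torsor $T$ is trivial over all the local fields of the cycle, so for $Q\in E$ there are bijections
\[
T(F_E)\ \xrightarrow{\ \sim\ }\ T(F_{E,Q})\ \xleftarrow{\ \sim\ }\ T(F_Q)\,.
\]
By the definition of the elements $\gamma_Q$, their composite around the cycle is translation by the sum in question, up to sign. The fields attached to the nodes and to the exceptional components above $P_i$ all contain $F_{P_i}$. So along that chain the bijections factor through $T(F_{P_i})$, and the composite can be computed on $\cX$. There it is translation by $\pm1$, by the construction of $T$. This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{strong}.

\end{document}
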